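\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[in]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Small blow-ups of subdivisions and locally dense kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Sidorenko's conjecture is now known to be false, but results of Conlon--Lee and Coregliano show that its
  inequality is restored once one side of the graph has sufficiently many twins. A similar statement holds for
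  its non-bipartite counterpart, the conjecture of Kohayakawa--Nagle--R\"odl--Schacht (KNRS) on locally dense
  graphons, after the graphon is raised to a large power. These results compare the given graph with a
  complete one on the same vertices, and for sparse graphs they need a multiplicity that is at least linear in
  the number of vertices.

  We show that for every graph $G$ on $n$ vertices, the KNRS inequality holds for the $q$th power of the
  graphon with $q=O(\log^2 n)$, and with $q=24$ if $G$ is regular. For the same $q$, replacing each edge of
  $G$ with $q$ paths of length two gives a Sidorenko graph. We also show that every graph $G$ of maximum
  degree $\Delta$ has density at least $p^{O(e(G)\log(2\Delta))}$ in every $p$-locally dense graphon, so the
  exponent predicted by KNRS is correct up to a logarithmic factor. Finally, we obtain a version of
  Coregliano's criterion in which, for bounded degrees, the required number of right vertices is linear in
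  the number of left vertices.
\end{abstract}

\section{Introduction}

Sidorenko~\cite{Sid91,Sid93} conjectured that every bipartite graph $B$ with a fixed bipartition (a
\emph{bigraph}) and every bounded measurable $W\colon X\times Y\to\RR_+$ on a product of probability spaces
(a \emph{bigraphon}) satisfy
\begin{align}\label{eq:Sid}
  t(B,W) & \geq t(\rho,W)^{e(B)},
\end{align}
where $t(B,W)$ is the homomorphism density of $B$ in $W$ and $\rho$ is a single edge. A counterexample was
recently given by OpenAI~\cite{OAI26}, which raises the question of how far an arbitrary graph can be from
satisfying~\eqref{eq:Sid}.

There are two standard ways of measuring this. One can enlarge the exponent: Conlon--Fox--Sudakov~\cite{CFS10}
proved that adding the size of either side of $B$ to $e(B)$ is always enough. Or one can keep the exact
inequality and enlarge the graph: Conlon--Lee~\cite{CL21} proved that every bigraph becomes Sidorenko if each
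of its right vertices is replaced with sufficiently many twins. Coregliano removed the divisibility conditions
from their criterion and obtained the following.

\begin{theorem}[Coregliano~{\cite[Theorem~3.6]{Cor22}}]\label{thm:Cor}
  Let $B$ be a bigraph without isolated vertices, with $n$ left vertices and with $d_k$ right vertices of
  degree $k$. If for every $k\geq 2$ either $d_k=0$ or $d_k\geq\binom{n}{k}$, then $B$ is Sidorenko.
\end{theorem}

The first case of this problem is that of subdivisions, in which all right vertices have degree two.
Integrating out the right side then leaves the density of an arbitrary, possibly non-bipartite, graph in a
positive semidefinite kernel. This leads to two stronger conjectures, both predicting
\begin{align}\label{eq:KNRS}
  t(G,W) & \geq p^{e(G)}
\end{align}
for every graph $G$. In the conjecture of Kohayakawa--Nagle--R\"odl--Schacht~\cite{KNRS10}, $W$ is a graphon
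that is \emph{$p$-locally dense}, i.e., it has density at least $p$ inside every set. In the one studied by
Sidorenko~\cite{Sid21}, $W$ is non-negative and positive semidefinite with integral $p$. The link with
subdivisions was made by Conlon--Kim--Lee--Lee~\cite{CKLL18}. The KNRS inequality has been proved for special
graphs, such as cliques, odd cycles~\cite{Rei14}, cographs~\cite{Lee26} and graphs obtained by certain
gluings~\cite{BSW24,Li26}. For arbitrary graphs, the best result that we know of is the following.

\begin{theorem}[Zhao~{\cite[Theorem~1.1]{Zha26}}]\label{thm:Zhao}
  If $G$ has $n$ vertices and at least one edge, $W$ is a $p$-locally dense graphon and
  $q\geq\binom{n}{2}/e(G)$, then $t(G,W^q)\geq p^{q e(G)}$, where $W^q$ is the pointwise power.
\end{theorem}

Theorems~\ref{thm:Cor} and~\ref{thm:Zhao} are both proved by averaging over all permutations of the $n$
vertices, and so they pay for all $\binom{n}{2}$ pairs however sparse the graph is. For a cubic graph, they
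need about $n/3$ twins, or the power $q\approx n/3$.

\medskip

Our first main result (Theorem~\ref{thm:power}) lowers this to $O(\log^2 n)$ for every graph, and to $24$ for
every regular graph, both for locally dense and for positive semidefinite kernels. Consequently, the same
number of twins turns every subdivision into a Sidorenko bigraph (Theorem~\ref{thm:subdivision}). Our second
main result (Theorem~\ref{thm:approx}) is a counterpart of the approximate theorem of Conlon--Fox--Sudakov for
the KNRS conjecture: \eqref{eq:KNRS} holds for all graphs once its exponent is multiplied by
$O(\log(2\Delta))$, where $\Delta$ is the maximum degree. We also treat right vertices of arbitrary degree and
replace the threshold $\binom{n}{k}$ of Theorem~\ref{thm:Cor} with one that is linear in $n$ when degrees are
bounded (Theorem~\ref{thm:local}). We do not prove~\eqref{eq:KNRS} itself, nor do we obtain an absolute
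constant for irregular graphs.

The proofs construct a random homomorphism by taking conditionally independent copies, as in the entropy
method of Szegedy~\cite{Sze15} and Conlon--Kim--Lee--Lee~\cite{CKLL18}. There are two steps. In the first,
each vertex of a graph of maximum degree $\Delta$ copies a member of a random clique of order $O(\Delta)$, and
it chooses which member to copy only after seeing how much its neighbors reveal about each of them. This is a
form of nested dependent random choice~\cite{FS09}. The closest earlier work is that of
Dragani\'c--Sudakov~\cite{DS26}, who use an abundance of cliques to show that graphs of maximum degree
$\Delta$ have Ramsey number at most $2^{O(\Delta)}n$; see also Chen--Lin~\cite{ChL26} for degenerate graphs.
Our Proposition~\ref{prop:onelayer} is an entropy counterpart of this principle, and we claim no priority for
the principle itself.

The first step gives an exponent of order $n\Delta$, which can be as large as $e(G)^2$. The obstacle is that
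vertices of high degree may reveal far more about the clique than their neighbors of low degree can pay for.
In the second step, we use a separate clique for each scale of degrees, and make the vertices of higher scales
adjacent to many replicas of all that was built for lower scales. Repeating a sample to make bad tuples rare
is the basic device of dependent random choice~\cite{FS11}; here it is applied recursively to whole cliques.

\medskip

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} contains the statements of our results. The
first step is carried out in Section~\ref{sec:copy}, where we also prove Theorem~\ref{thm:local}, and the
second in Section~\ref{sec:layers}. The remaining theorems are deduced in Section~\ref{sec:kernels}, and
Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]\df\{1,\ldots,n\}$. For a family $(x_v)$ and a set $S$ of indices, we let $x_S\df(x_v)_{v\in S}$,
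and for a sequence $(u_i)$ we let $u_{<i}\df u_{[i-1]}$ and $u_{\leq i}\df u_{[i]}$.

\subsection{Graphs and bigraphs}

Graphs are finite and simple. We use $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of
edges and the maximum degree of $G$, and $N(v)$ for the neighborhood of $v$. A bigraph $B$ has a left side
$V_1(B)$ and a right side $V_2(B)$. Its \emph{shadow} is the graph on $V_1(B)$ in which two vertices are
adjacent when they have a common neighbor in $B$. Thus $N(w)$ is a clique of the shadow for each
$w\in V_2(B)$.

\subsection{Kernels and bigraphons}

For a bigraphon $W$ over probability spaces $(X,\mu)$ and $(Y,\nu)$, we let
\begin{align*}
  F_W(x_1,\ldots,x_k) & \df \int_Y\prod_{i=1}^k W(x_i,y)\ d\nu(y), &
  t(B,W) & \df \int_{X^{V_1(B)}}\prod_{w\in V_2(B)} F_W(x_{N(w)})\ d\mu(x).
\end{align*}
The bigraph $B$ is \emph{Sidorenko} if~\eqref{eq:Sid} holds for all bigraphons. We will use the following
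fractional inequality for complete hypergraphs, only in the proof of Theorem~\ref{thm:local}. It is obtained
by giving all colors the same bigraphon in the results cited.

\begin{theorem}[Coregliano~{\cite[Theorems~3.4 and~3.5 and Lemma~6.6]{Cor22}}]\label{thm:fractional}
  Let $K\subseteq[M]$ be non-empty and let $p_k\geq 1$ ($k\in K$) be real numbers. Then every bigraphon $W$
  satisfies
  \begin{align*}
    \int_{X^M}\prod_{k\in K}\prod_{S\in\binom{[M]}{k}} F_W(x_S)^{p_k}\ d\mu(x)
    & \geq t(\rho,W)^{\sum_{k\in K} k p_k\binom{M}{k}}.
  \end{align*}
\end{theorem}

A \emph{kernel} over $(X,\mu)$ is a bounded symmetric measurable function $W\colon X\times X\to\RR_+$, and a
\emph{graphon} is a kernel with values in $[0,1]$. For a graph $G$, we let
$t(G,W)\df\int\prod_{vw\in E(G)}W(x_v,x_w)\ d\mu(x)$. A kernel is \emph{doubly non-negative} if it is positive
semidefinite, and it is \emph{$p$-locally dense} if
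\begin{align}\label{eq:locallydense}
  \int_{X\times X} f(x)W(x,y)f(y)\ d\mu(x)\,d\mu(y) & \geq p\left(\int_X f\ d\mu\right)^2
\end{align}
for every bounded measurable $f\geq 0$. For graphons over $[0,1]$, this is equivalent to the usual definition,
which only tests indicator functions~\cite[Lemma~2.13]{BSW24}.

\begin{remark}\label{rmk:finite}
  It is enough to prove our theorems for strictly positive kernels and bigraphons over finite spaces in which
  every point has positive mass. Indeed, $W$ is an $L^1$-limit of its averages over the rectangles of finite
  partitions, and averaging preserves upper bounds, positive semidefiniteness and~\eqref{eq:locallydense}.
  Replacing such an average $W'$ with $(W'+\epsilon)/(1+\epsilon)$ makes it positive, keeps graphons below
  $1$, preserves positive semidefiniteness and changes $p$ by $O(\epsilon)$. All the integrals involved
  converge along uniformly bounded $L^1$-convergent sequences.
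\end{remark}

When $X$ is finite, being $1$-locally dense means that $\sum_{x,y}\pi(x)\pi(y)W(x,y)\geq 1$ for every
probability vector $\pi$ on $X$. In particular, it does not depend on $\mu$.

\subsection{Entropy}

All random variables take finitely many values. We use $H$ for entropy and $I$ for mutual information, both
with natural logarithms, and $\sim$ for equality in law. Fix a probability measure $\lambda$ of full support on
a finite set $X$. For a random $x\in X^k$ and any random variable $Y$, the \emph{divergence of $x$ given $Y$}
is
\begin{align*}
  D(x\mid Y) & \df \EE\ln\frac{\PP(x\mid Y)}{\lambda^k(x)} = D(x)+I(x;Y),
\end{align*}
where $D(x)\geq 0$ is the same quantity for a constant $Y$. Divergence satisfies the chain rule
$D(x,x'\mid Y)=D(x\mid Y)+D(x'\mid x,Y)$, it can only grow when we condition on more variables, and
$I(x;Y\mid Y')\leq D(x\mid Y,Y')$. Jensen's Inequality gives, for every positive function $\Psi$ on $X^k$ and
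every random $x\in X^k$,
\begin{align}\label{eq:Gibbs}
  \ln\int\Psi\ d\lambda^k & \geq \EE\ln\Psi(x)-D(x),
\end{align}
with equality when the law of $x$ is proportional to $\Psi\lambda^k$.

\begin{remark}\label{rmk:increments}
  If $(u_1,\ldots,u_M)$ is exchangeable, then $D(u_i\mid u_{<i})$ and $I(u_i;u_{<i})$ are non-negative and
  non-decreasing in $i$. For instance,
  $D(u_i\mid u_{<i})=D(u_{i+1}\mid u_{<i})\leq D(u_{i+1}\mid u_{\leq i})$.
\end{remark}

\begin{definition}
  Let $u$ and $Y$ be random variables, with $u\in X$. A \emph{fresh copy of $u$ over $Y$} is a new random
  variable $x$ whose conditional law, given all variables defined so far, is the conditional law of $u$ given
  $Y$.
\end{definition}

For such a copy we have $(x,Y)\sim(u,Y)$, and
\begin{align}\label{eq:fresh}
  D(x\mid Y') & \leq D(u\mid Y)
\end{align}
for every collection $Y'$ of variables defined before $x$.

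\section{Main results}
\label{sec:main}

For a non-empty graph $G$ without isolated vertices, let
\begin{align*}
  q(G) & \df \min\left\{\frac{12\,v(G)\Delta(G)}{e(G)},\ \
  256\bigl(1+\ln v(G)\bigr)\bigl(2+\log_2\Delta(G)\bigr)\right\}.
\end{align*}
Thus $q(G)=O(\log^2 v(G))$ always, and $q(G)=24$ when $G$ is regular.

\begin{theorem}\label{thm:power}
  Let $G$ be a non-empty graph without isolated vertices and let $m_{vw}\geq q(G)$ ($vw\in E(G)$) be real
  numbers. Let $W$ be a kernel that is either $p$-locally dense, or doubly non-negative with integral $p$.
  Then
  \begin{align*}
    \int_{X^{V(G)}}\prod_{vw\in E(G)} W(x_v,x_w)^{m_{vw}}\ d\mu(x) & \geq p^{\sum_{vw\in E(G)} m_{vw}}.
  \end{align*}
  In particular, $t(G,W^q)\geq p^{q e(G)}$ for every $q\geq q(G)$.
\end{theorem}

\begin{theorem}\label{thm:subdivision}
  Let $G$ be a non-empty graph without isolated vertices, and let $B$ be obtained by replacing each edge of
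  $G$ with at least $q(G)$ internally disjoint paths of length two. Then $B$ is a Sidorenko bigraph.
\end{theorem}

\begin{theorem}\label{thm:approx}
  Let $G$ be a non-empty graph without isolated vertices and let $s\leq 1+\log_2\Delta(G)$ be the number of
  distinct values of $\lfloor\log_2\lvert N(v)\rvert\rfloor$ for $v\in V(G)$. Then every $p$-locally dense
  graphon $W$ satisfies
  \begin{align*}
    t(G,W) & \geq p^{129\,s\,e(G)}.
  \end{align*}
  If $G$ is regular, then $t(G,W)\geq p^{24e(G)}$.
\end{theorem}

The constant graphon shows that the exponent above cannot be less than $e(G)$. Our last result allows right
vertices of any degree at least two.

\begin{theorem}\label{thm:local}
  Let $B$ be a bigraph with $n$ left vertices whose shadow has maximum degree at most $\Delta\geq 1$. Suppose
  that all right vertices have degree at least $2$, and let $d_k$ be the number of those of degree $k$. If for
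  every $k\geq 2$ either $d_k=0$ or
  \begin{align*}
    d_k & \geq \frac{4n}{k}\binom{6\Delta-1}{k-1},
  \end{align*}
  then $B$ is Sidorenko.
\end{theorem}

\section{Copying from a sequence}
\label{sec:copy}

The next lemma extends a random assignment from a set $P$ of vertices to a set $Q$. Each new vertex copies one
member of a sequence $u_1,\ldots,u_T$. Its cost is governed by the information that its earlier neighbors
carry about that member, and the point is that these amounts telescope along the sequence.

\begin{lemma}\label{lem:copy}
  Let $G$ be a graph whose vertex set is partitioned into $P$ and $Q$, where each vertex of $Q$ has degree at
  most $\Delta$, and let $T>\Delta$. Let $Z$, $u_1,\ldots,u_T\in X$ and $x_P\in X^P$ be random variables, and
  let $a,\phi,c\geq 0$ satisfy
  \begin{gather*}
    D(u_i\mid Z,u_{<i})\leq a\quad(i\in[T]),\qquad
    I(u_{\leq T};x_{N(v)\cap P}\mid Z)\leq\phi\quad(v\in Q),\\
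    (T-\Delta)(c-a)\geq\phi+\Delta c.
  \end{gather*}
  Then there is a map $\theta\colon Q\to[T]$ taking distinct values on adjacent vertices, and there are random
  variables $x_v$ ($v\in Q$), defined in non-increasing order of $\theta(v)$, such that the following hold.
  \begin{enumerate}
  \item Each $x_v$ is a fresh copy of $u_{\theta(v)}$ over $(Z,u_{<\theta(v)},x_{N^+(v)})$, where $N^+(v)$
    consists of the neighbors $w$ of $v$ with $w\in P$ or $\theta(w)>\theta(v)$.\label{it:copy}
  \item For every $S\subseteq Q$, we have $D(x_S\mid Z,u_{\leq T},x_P)\leq c\lvert S\rvert$.\label{it:cost}
  \end{enumerate}
\end{lemma}

\begin{proof}
  We go through the levels $i=T,T-1,\ldots,1$. For $v\in Q$, let $N_i(v)$ be the set of neighbors of $v$ that
  are in $P$ or have been placed at a level greater than $i$, and let
  \begin{align*}
    \eta_i(v) & \df I(u_i;x_{N_i(v)}\mid Z,u_{<i}).
  \end{align*}
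  At level $i$, take a maximal independent set among the unplaced vertices $v\in Q$ with
  $\eta_i(v)\leq c-a$. For each $v$ in this set, let $\theta(v)\df i$ and define $x_v$ as in~\ref{it:copy}.
  By~\eqref{eq:fresh}, the divergence of $x_v$ given any earlier variables is at most
  \begin{align}\label{eq:onevertex}
    D(u_i\mid Z,u_{<i})+\eta_i(v) & \leq c.
  \end{align}
  The chain rule then gives~\ref{it:cost}, provided that all vertices get placed.

  Suppose that $v$ is never placed. At most $\Delta$ levels contain a neighbor of $v$, and at every other
  level maximality forces $\eta_i(v)>c-a$. Hence
  \begin{align}\label{eq:toomuch}
    \sum_{i=1}^T\eta_i(v) & > (T-\Delta)(c-a)\geq\phi+\Delta c.
  \end{align}

  On the other hand, for $0\leq i\leq T$ let $J_i\df I(u_{\leq i};x_{N_i(v)}\mid Z)$, so that $J_0=0$ and
  $J_T\leq\phi$. Let $S_i\df N_{i-1}(v)\setminus N_i(v)$ be the set of neighbors of $v$ placed at level $i$.
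  By the chain rule for mutual information,
  \begin{align*}
    J_i & = I(u_{<i};x_{N_i(v)}\mid Z)+\eta_i(v),\\
    J_{i-1} & = I(u_{<i};x_{N_i(v)}\mid Z)+I(u_{<i};x_{S_i}\mid Z,x_{N_i(v)}).
  \end{align*}
  The last term is at most $D(x_{S_i}\mid Z,u_{<i},x_{N_i(v)})$, which is at most $c\lvert S_i\rvert$
  by~\eqref{eq:onevertex}. Therefore $\eta_i(v)\leq J_i-J_{i-1}+c\lvert S_i\rvert$. Summing over $i$ gives
  $\sum_i\eta_i(v)\leq\phi+\Delta c$, contradicting~\eqref{eq:toomuch}.
\end{proof}

Taking $P$ empty transfers an exchangeable law to all cliques of a graph at once.

\begin{proposition}\label{prop:onelayer}
  Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta\geq 1$, let $M\df 6\Delta$ and let
  $u=(u_1,\ldots,u_M)\in X^M$ be exchangeable. Then there is a random $x\in X^{V(G)}$ such that
  $x_S\sim(u_1,\ldots,u_{\lvert S\rvert})$ for every clique $S$ of $G$, and
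  \begin{align*}
    D(x) & \leq \frac{4n}{M}\,D(u).
  \end{align*}
\end{proposition}

\begin{proof}
  Let $T\df 3\Delta$ and $a\df D(u)/T$. By Remark~\ref{rmk:increments} and the chain rule,
  $D(u_i\mid u_{<i})\leq a$ for all $i\leq T$. Apply Lemma~\ref{lem:copy} with $P=\varnothing$, constant $Z$,
  $\phi=0$ and $c=2a$. This gives $D(x)\leq 2an=4nD(u)/M$.

  Let $v_1,\ldots,v_k$ be a clique, listed so that the levels $i_j\df\theta(v_j)$ are decreasing. We claim
  that for every $j\in[k]$,
  \begin{align*}
    (x_{v_1},\ldots,x_{v_j},u_{<i_j}) & \sim (u_{i_1},\ldots,u_{i_j},u_{<i_j}).
  \end{align*}
  Since $x_{v_j}$ is a copy of $u_{i_j}$ over a collection that includes
  $x_{v_1},\ldots,x_{v_{j-1}},u_{<i_j}$, we may replace it with $u_{i_j}$ on the left without changing the
  law. The claim follows by induction, as $i_j<i_{j-1}$ for $j\geq 2$. Exchangeability of $u$ finishes the
  proof.
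\end{proof}

We can already prove the local version of Theorem~\ref{thm:Cor}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  By Remark~\ref{rmk:finite} and scaling, we may assume that $W$ is a positive bigraphon over finite spaces
  with $t(\rho,W)=1$. We take $\lambda=\mu$. Let $M\df 6\Delta$ and $K\df\{k\mid d_k\neq 0\}$, which we may
  assume is non-empty. Note that $K\subseteq[\Delta+1]\subseteq[M]$. For $k\in K$, let
  \begin{align*}
    p_k & \df \frac{M d_k}{4n\binom{M}{k}}.
  \end{align*}
  Since $\binom{M}{k}/M=\binom{M-1}{k-1}/k$, the hypothesis says that $p_k\geq 1$.

  Let $\Psi$ be the integrand in Theorem~\ref{thm:fractional}, so that $\int\Psi\ d\mu^M\geq 1$, and let $u$
  have law proportional to $\Psi\mu^M$. Then $u$ is exchangeable. Writing
  $b_k\df\EE\ln F_W(u_1,\ldots,u_k)$, the equality case of~\eqref{eq:Gibbs} gives
  \begin{align*}
    D(u) & \leq \EE\ln\Psi(u) = \sum_{k\in K} p_k\binom{M}{k} b_k = \frac{M}{4n}\sum_{k\in K} d_k b_k.
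  \end{align*}
  Let $x$ be given by Proposition~\ref{prop:onelayer} for the shadow of $B$. By~\eqref{eq:Gibbs},
  \begin{align*}
    \ln t(B,W) & \geq \sum_{w\in V_2(B)}\EE\ln F_W(x_{N(w)})-D(x)
    \geq \sum_{k\in K} d_k b_k-\frac{4n}{M}D(u)\geq 0.
    \qedhere
  \end{align*}
\end{proof}

\section{Layers and replicas}
\label{sec:layers}

In this section, $W$ is a positive $1$-locally dense kernel on a finite set $X$. We begin with an entropy form
of the known fact that cliques satisfy~\eqref{eq:KNRS}. We need to prescribe the marginals, so we include a
proof.

\begin{lemma}\label{lem:clique}
  For every probability vector $\pi$ on $X$ and every $M\geq 2$, there is an exchangeable
  $(u_1,\ldots,u_M)$ such that each $u_i$ has law $\pi$ and
  \begin{align}\label{eq:clique}
    \sum_{i=1}^M I(u_i;u_{<i}) & \leq \sum_{1\leq i<j\leq M}\EE\ln W(u_i,u_j).
  \end{align}
\end{lemma}

\begin{proof}
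  Suppose first that $M=2$. For real functions $g$ on the support of $\pi$, let
  \begin{align*}
    \Phi(g) & \df \ln\sum_{x,y}\pi(x)\pi(y)e^{g(x)+g(y)}W(x,y)-2\,\EE_\pi g.
  \end{align*}
  Local density and Jensen's Inequality give $\Phi(g)\geq 2\ln\EE_\pi e^g-2\,\EE_\pi g\geq 0$. Adding a
  constant to $g$ does not change $\Phi$, and $\Phi(g)\to\infty$ as $g\to\infty$ subject to $\EE_\pi g=0$,
  since $W$ is positive. So $\Phi$ has a minimizer $g$. Let $(u_1,u_2)$ have law proportional to
  $\pi(x)\pi(y)e^{g(x)+g(y)}W(x,y)$. The vanishing of the gradient of $\Phi$ at $g$ says that both marginals
  are $\pi$, and then $\EE\ln W(u_1,u_2)-I(u_1;u_2)=\Phi(g)\geq 0$.

  For $M\geq 3$, let $(u_1,y)$ be the pair just constructed. Given $u_1$, sample $(u_2,\ldots,u_M)$ by the
  inductive hypothesis applied to the conditional law of $y$. Then $(u_1,u_i)\sim(u_1,y)$ for all $i\geq 2$.
  The left-hand side of~\eqref{eq:clique} equals
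  \begin{align*}
    (M-1)\,I(u_1;y)+\sum_{i=2}^M I(u_i;u_2,\ldots,u_{i-1}\mid u_1),
  \end{align*}
  so~\eqref{eq:clique} follows from the case $M=2$ and the inductive hypothesis. Finally, permute the
  coordinates uniformly at random. This preserves the marginals and the right-hand side of~\eqref{eq:clique},
  and it does not increase the left-hand side, which is $\sum_i H(u_i)-H(u_1,\ldots,u_M)$.
\end{proof}

The next lemma explains the use of replicas. If $y$ knows more than $x$ does about $r$ conditionally
independent observations of $x$, then at most a $1/r$ fraction of the surplus concerns a typical one of them.

\begin{lemma}\label{lem:replica}
  Let $Z=(O^1,\ldots,O^r)$, where the $O^j$ are conditionally independent and identically distributed given a
  random variable $x$. Let $y$ be any random variable jointly distributed with $Z$, and let $J\in[r]$ be
  uniform and independent of $(Z,y)$. Then
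  \begin{align*}
    I(O^J;y) & \leq I(O^1;x)+\frac{I(Z;y)-I(Z;x)}{r}.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $\tau\df\sum_j H(O^j)-H(Z)$. Subadditivity of conditional entropy gives
  $\sum_j I(O^j;y)\leq I(Z;y)+\tau$, and conditional independence gives $r\,I(O^1;x)=I(Z;x)+\tau$. As all
  $O^j$ have the same law, $O^J$ is independent of $J$, so
  \begin{align*}
    I(O^J;y) & \leq I(O^J;y\mid J)=\frac{1}{r}\sum_{j=1}^r I(O^j;y).
  \end{align*}
  Combining the three relations gives the result.
\end{proof}

\begin{definition}
  A \emph{layering} of a graph $G$ consists of an ordered partition $V_1,\ldots,V_\Lambda$ of $V(G)$ and
  integers $\Delta_1,\ldots,\Delta_\Lambda\geq 0$ such that each vertex of $V_\ell$ has at most $\Delta_\ell$
  neighbors in $V_{\geq\ell}\df V_\ell\cup\cdots\cup V_\Lambda$. The \emph{layer} of an edge is the least
  $\ell$ such that the edge meets $V_\ell$.
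\end{definition}

We can now state the main construction.

\begin{proposition}\label{prop:layers}
  Let $(V_\ell,\Delta_\ell)_{\ell\in[\Lambda]}$ be a layering of a graph $G$, and let $R_1,\ldots,R_\Lambda$
  be positive integers, each dividing the next. Then there are numbers $0\leq b_\ell\leq\ln\max W$ and a random
  $x_{V(G)}\in X^{V(G)}$ such that each $x_v$ has law $\lambda$, each edge $vw$ of layer $\ell$ satisfies
  $\EE\ln W(x_v,x_w)=b_\ell$, and
  \begin{align*}
    D(x_{V(G)}) & \leq 32\left(\sum_{\ell=1}^\Lambda\lvert V_\ell\rvert R_\ell\right)
    \left(\sum_{\ell=1}^\Lambda\frac{\Delta_\ell b_\ell}{R_\ell}\right).
  \end{align*}
\end{proposition}

\begin{proof}
  Let $R_{\Lambda+1}\df R_\Lambda$, $r_\ell\df R_{\ell+1}/R_\ell$ and $T_\ell\df 4\Delta_\ell$. We first build
  observations of a single random point, going up the layers, and then place the vertices, going down.

  \medskip\noindent\emph{Going up.}
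  Let $\xi$ have law $\lambda$ and let $Z_1$ be constant. Suppose that $(\xi,Z_\ell)$ has been defined and that
  $\Delta_\ell\geq 1$. For each value $z$ of $Z_\ell$, apply Lemma~\ref{lem:clique} with $M=2T_\ell$ to the
  conditional law of $\xi$ given $Z_\ell=z$. Define $U_\ell=(u_1,\ldots,u_{T_\ell})$ so that, given
  $Z_\ell=z$, the tuple $(u_1,\ldots,u_{T_\ell},\xi)$ is distributed as the first $T_\ell+1$ terms of the
  resulting sequence. Let
  \begin{align*}
    O_\ell & \df (Z_\ell,U_\ell), &
    a_\ell & \df I(\xi;U_\ell\mid Z_\ell), &
    b_\ell & \df \EE\ln W(u_1,\xi).
  \end{align*}
  By Remark~\ref{rmk:increments}, each of the last $T_\ell$ terms on the left of~\eqref{eq:clique} is at least
  $I(\xi;U_\ell\mid Z_\ell=z)$. Averaging over $z$ gives $T_\ell a_\ell\leq\binom{2T_\ell}{2}b_\ell$. In
  particular $b_\ell\geq 0$ and
  \begin{align}\label{eq:ab}
    a_\ell & \leq 8\Delta_\ell b_\ell.
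  \end{align}
  If $\Delta_\ell=0$, we let $U_\ell$ be empty, $O_\ell\df Z_\ell$ and $a_\ell\df b_\ell\df 0$. In both cases,
  let $Z_{\ell+1}$ consist of $r_\ell$ replicas of $O_\ell$ that are conditionally independent given $\xi$,
  each having the same joint law with $\xi$ as $O_\ell$.

  Put $\sigma_\ell\df\sum_{j\geq\ell}a_j/R_j$ and $\sigma\df\sigma_1$. We have
  $I(\xi;O_\ell)=I(\xi;Z_\ell)+a_\ell$, and conditional independence gives
  $I(\xi;Z_{\ell+1})\leq r_\ell\,I(\xi;O_\ell)$. By induction,
  \begin{align}\label{eq:base}
    I(\xi;O_\ell) & \leq R_\ell\sum_{j\leq\ell}\frac{a_j}{R_j}=R_\ell(\sigma-\sigma_{\ell+1}).
  \end{align}
  From now on, $\xi$ only serves to refer to the joint laws just constructed.

  \medskip\noindent\emph{Going down.}
  We show by downward induction on $\ell\in[\Lambda+1]$ that there is a random $x_{V_{\geq\ell}}$, jointly
  distributed with $Z_\ell$, that has the following properties.
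  \begin{enumerate}
  \item $(x_w,Z_\ell)\sim(\xi,Z_\ell)$ for every $w\in V_{\geq\ell}$.\label{it:marginal}
  \item $\EE\ln W(x_v,x_w)=b_j$ for every edge $vw$ of layer $j\geq\ell$.\label{it:edges}
  \item $D(x_{V_{\geq\ell}})\leq 4\sigma\sum_{j\geq\ell}\lvert V_j\rvert R_j$.\label{it:total}
  \item $I(Z_\ell;x_S)\leq I(Z_\ell;\xi)+R_\ell(\sigma_\ell+4\sigma\lvert S\rvert)$ for every
    $S\subseteq V_{\geq\ell}$.\label{it:leak}
  \end{enumerate}
  For $\ell=1$, the first three items and~\eqref{eq:ab} give the proposition. For $\ell=\Lambda+1$ there are no
  vertices and nothing to prove.

  Assume the statement for $\ell+1$ and let $P\df V_{\geq\ell+1}$. Select one of the $r_\ell$ components of
  $Z_{\ell+1}$ uniformly and independently, call it $O_\ell=(Z_\ell,U_\ell)$, and discard the others. The law
  of $x_P$ is unchanged, and by~\ref{it:marginal},
  \begin{align}\label{eq:xwO}
    (x_w,O_\ell) & \sim (\xi,O_\ell)\qquad(w\in P).
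  \end{align}
  Lemma~\ref{lem:replica} and~\ref{it:leak} give
  \begin{align}\label{eq:diluted}
    I(O_\ell;x_S) & \leq I(O_\ell;\xi)+R_\ell(\sigma_{\ell+1}+4\sigma\lvert S\rvert)\qquad(S\subseteq P).
  \end{align}

  If $\Delta_\ell\geq 1$, we apply Lemma~\ref{lem:copy} to the subgraph induced by $V_{\geq\ell}$, with
  $Q=V_\ell$, $Z=Z_\ell$, the sequence $U_\ell$ and the parameters
  \begin{align*}
    a & \df R_\ell\sigma, & \phi & \df (1+4\Delta_\ell)R_\ell\sigma, & c & \df 4R_\ell\sigma.
  \end{align*}
  Let us check its hypotheses. Since $(U_\ell,\xi)$ is exchangeable given $Z_\ell$ and $\xi$ has law
  $\lambda$, we get from~\eqref{eq:base} that
  \begin{align*}
    D(u_i\mid Z_\ell,u_{<i}) & = I(\xi;Z_\ell,u_{<i})\leq I(\xi;O_\ell)\leq a.
  \end{align*}
  For $v\in V_\ell$, the set $S=N(v)\cap P$ has at most $\Delta_\ell$ elements, so~\eqref{eq:diluted}
  and~\eqref{eq:base} give $I(U_\ell;x_S\mid Z_\ell)\leq I(O_\ell;x_S)\leq\phi$. Lastly,
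  \begin{align*}
    (T_\ell-\Delta_\ell)(c-a) & = 9\Delta_\ell R_\ell\sigma\geq(1+8\Delta_\ell)R_\ell\sigma
    =\phi+\Delta_\ell c.
  \end{align*}
  The lemma yields $x_{V_\ell}$ with
  \begin{align}\label{eq:newcost}
    D(x_S\mid O_\ell,x_P) & \leq 4R_\ell\sigma\lvert S\rvert\qquad(S\subseteq V_\ell).
  \end{align}
  If $\Delta_\ell=0$, we instead sample each $x_v$ ($v\in V_\ell$) from the conditional law of $\xi$ given
  $Z_\ell$, independently of all other variables. Then~\eqref{eq:newcost} follows from~\eqref{eq:base}, and
  there are no edges of layer $\ell$.

  It remains to verify the four items for $\ell$. Item~\ref{it:marginal} holds for $w\in P$
  by~\eqref{eq:xwO}, and for $v\in V_\ell$ because $x_v$ is a copy, over a collection containing $Z_\ell$, of
  a variable that has the law of $\xi$ given $Z_\ell$.

  For~\ref{it:edges}, let $vw$ be an edge of layer $\ell$, labeled so that $v\in V_\ell$ and $w\in N^+(v)$.
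  Then $(x_v,x_w)\sim(u_{\theta(v)},x_w)$. If $w\in P$, this pair has the law of $(u_{\theta(v)},\xi)$
  by~\eqref{eq:xwO}. If $w\in V_\ell$, it has the law of $(u_{\theta(v)},u_{\theta(w)})$, since $x_w$ is a copy
  of $u_{\theta(w)}$ over a collection containing $u_{\theta(v)}$. By exchangeability, both are the law of
  $(u_1,\xi)$.

  Item~\ref{it:total} follows from~\eqref{eq:newcost} and the chain rule. For~\ref{it:leak}, write
  $S'\df S\cap P$ and $S''\df S\cap V_\ell$. By~\eqref{eq:diluted} and~\eqref{eq:newcost},
  \begin{align*}
    I(Z_\ell;x_S) & \leq I(O_\ell;x_{S'})+D(x_{S''}\mid O_\ell,x_{S'})
    \leq I(O_\ell;\xi)+R_\ell(\sigma_{\ell+1}+4\sigma\lvert S\rvert).
  \end{align*}
  Since $I(O_\ell;\xi)=I(Z_\ell;\xi)+a_\ell$ and $a_\ell+R_\ell\sigma_{\ell+1}=R_\ell\sigma_\ell$, this is the
  required bound.
\end{proof}

\section{Locally dense and doubly non-negative kernels}
\label{sec:kernels}

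In this section we prove Theorems~\ref{thm:power}, \ref{thm:subdivision} and~\ref{thm:approx}. We have no
control over how the numbers $b_\ell$ of Proposition~\ref{prop:layers} compare with each other. For
Theorem~\ref{thm:power} we therefore choose a layering in which every layer has enough edges to pay for its
own clique.

\begin{proposition}\label{prop:coupling}
  Let $G$ be a non-empty graph without isolated vertices, let $W$ be a positive $1$-locally dense kernel on a
  finite set $X$ and let $\lambda$ be a probability measure of full support on $X$. Then there is a random
  $x\in X^{V(G)}$ such that each $x_v$ has law $\lambda$, we have $\EE\ln W(x_v,x_w)\geq 0$ for each
  $vw\in E(G)$, and
  \begin{align*}
    D(x) & \leq q(G)\sum_{vw\in E(G)}\EE\ln W(x_v,x_w).
  \end{align*}
\end{proposition}

\begin{proof}
  Write $n\df v(G)$ and $\Delta\df\Delta(G)$. We give one construction for each term in the definition of
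  $q(G)$.

  For the first, let $u$ be given by Lemma~\ref{lem:clique} for $\pi=\lambda$ and $M=6\Delta$, and let
  $b\df\EE\ln W(u_1,u_2)$. Then $0\leq D(u)\leq\binom{M}{2}b$. Proposition~\ref{prop:onelayer} yields an $x$
  with marginals $\lambda$, with $\EE\ln W(x_v,x_w)=b$ on every edge and with
  $D(x)\leq 2n(M-1)b\leq 12n\Delta b$, as needed.

  For the second, divide the possible degrees into $L\leq 2+\log_2\Delta$ classes, namely $\{0\}$ and the
  intervals $[2^k,2^{k+1})$ with $0\leq k\leq\log_2\Delta$. Let $G_1\df G$. As long as $G_\ell$ has
  $n_\ell>0$ vertices, let $V_\ell$ be a largest set of vertices whose degrees in $G_\ell$ are in the same
  class, let $\Delta_\ell$ be the largest of these degrees and let $G_{\ell+1}\df G_\ell-V_\ell$. This is a
  layering. If $e_\ell$ is the number of edges of layer $\ell$, then
  \begin{align*}
    \lvert V_\ell\rvert & \geq \frac{n_\ell}{L}, &
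    e_\ell & \geq \frac{\lvert V_\ell\rvert\Delta_\ell}{4},
  \end{align*}
  the latter because every vertex of $V_\ell$ has degree at least $\Delta_\ell/2$ in $G_\ell$. Let $R_\ell$ be
  the least power of two that is at least $n/n_\ell$. Each $R_\ell$ divides the next, and
  \begin{align*}
    \sum_\ell\lvert V_\ell\rvert R_\ell & \leq 2n\sum_\ell\frac{n_\ell-n_{\ell+1}}{n_\ell}
    \leq 2n\sum_{j=1}^n\frac{1}{j}\leq 2n(1+\ln n),
    &
    \frac{\Delta_\ell}{R_\ell} & \leq \frac{4e_\ell}{\lvert V_\ell\rvert}\cdot\frac{n_\ell}{n}
    \leq\frac{4Le_\ell}{n}.
  \end{align*}
  Proposition~\ref{prop:layers} now gives $D(x)\leq 256L(1+\ln n)\sum_\ell e_\ell b_\ell$, and the last sum is
  $\sum_{vw\in E(G)}\EE\ln W(x_v,x_w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
  We may assume that $p>0$ and, by Remark~\ref{rmk:finite}, that $X$ is finite and $W$ is positive. After
  dividing $W$ by $p$, we have $p=1$, and we must show that the integral is at least $1$.

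  If $W$ is $1$-locally dense, take $x$ from Proposition~\ref{prop:coupling} with $\lambda=\mu$.
  By~\eqref{eq:Gibbs}, the logarithm of the integral is at least
  \begin{align*}
    \sum_{vw\in E(G)} m_{vw}\,\EE\ln W(x_v,x_w)-D(x) & \geq 0.
  \end{align*}

  Suppose now that $W$ is doubly non-negative with integral $1$. Let $h(x)\df\sum_y\mu(y)W(x,y)$, so that
  $\lambda\df h\mu$ is a probability measure, and let $W'(x,y)\df W(x,y)/(h(x)h(y))$. For a probability vector
  $\pi$, the Cauchy--Schwarz Inequality for the form $\langle f,g\rangle\df\sum_{x,y}f(x)W(x,y)g(y)$ gives
  \begin{align*}
    \sum_{x,y}\pi(x)\pi(y)W'(x,y) & = \langle\pi/h,\pi/h\rangle\langle\mu,\mu\rangle
    \geq\langle\pi/h,\mu\rangle^2=1.
  \end{align*}
  Thus $W'$ is $1$-locally dense. With $m_v\df\sum_{w\in N(v)}m_{vw}\geq 1$, the integral in the statement is
  \begin{align*}
    \int_{X^{V(G)}}\prod_{v\in V(G)}h(x_v)^{m_v-1}\prod_{vw\in E(G)}W'(x_v,x_w)^{m_{vw}}\ d\lambda(x).
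  \end{align*}
  Apply~\eqref{eq:Gibbs} with the $x$ given by Proposition~\ref{prop:coupling} for $W'$ and $\lambda$. As
  before, the edge terms contribute at least $D(x)$. The vertex $v$ contributes $(m_v-1)\,\EE_\lambda\ln h$,
  which is non-negative since $\EE_\lambda\ln h$ is the relative entropy of $\lambda$ with respect to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
  By the symmetry between the two sides of a bigraphon, we may take $V(G)$ to be the left side of $B$. Let
  $m_{vw}$ be the number of paths that replace the edge $vw$, and let $W$ be a bigraphon. The kernel
  $(x,x')\mapsto F_W(x,x')$ is doubly non-negative, and its integral is
  \begin{align*}
    p & = \int_Y\left(\int_X W(x,y)\ d\mu(x)\right)^2 d\nu(y)\geq t(\rho,W)^2.
  \end{align*}
  Since $e(B)=2\sum_{vw}m_{vw}$, Theorem~\ref{thm:power} gives
  \begin{align*}
    t(B,W) & = \int_{X^{V(G)}}\prod_{vw\in E(G)}F_W(x_v,x_w)^{m_{vw}}\ d\mu(x)
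    \geq p^{e(B)/2}\geq t(\rho,W)^{e(B)}.
    \qedhere
  \end{align*}
\end{proof}

For graphons, all the $b_\ell$ are bounded by the same quantity, and a simpler layering saves a logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
  If $G$ is regular, then $t(G,W)\geq t(G,W^{24})\geq p^{24e(G)}$ by Theorem~\ref{thm:power}, since $W\leq 1$.

  In general, assume again that $p>0$, that $X$ is finite and that $W$ is positive. Let $k_1<\cdots<k_s$ be the
  values taken by $\lfloor\log_2\lvert N(v)\rvert\rfloor$, let $V_\ell$ be the set of vertices with value
  $k_\ell$ and let $\Delta_\ell\df R_\ell\df 2^{k_\ell+1}$. Then
  \begin{align*}
    \sum_{\ell=1}^s\lvert V_\ell\rvert R_\ell & \leq 2\sum_{v\in V(G)}\lvert N(v)\rvert=4e(G).
  \end{align*}
  Apply Proposition~\ref{prop:layers} to the $1$-locally dense kernel $W/p$ with $\lambda=\mu$. We have
  $0\leq b_\ell\leq\ln(1/p)$, so $D(x)\leq 128\,s\,e(G)\ln(1/p)$. By~\eqref{eq:Gibbs},
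  $\ln t(G,W/p)\geq-D(x)$, and therefore $t(G,W)\geq p^{(1+128s)e(G)}\geq p^{129\,s\,e(G)}$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conc}

We have seen that the KNRS inequality, its doubly non-negative analogue and Sidorenko's inequality for
subdivisions hold for every graph at the price of a polylogarithmic multiplicity, which is constant for regular
graphs. The main question left open is whether an absolute constant works for all graphs in
Theorems~\ref{thm:power} and~\ref{thm:approx}. Our logarithms come from the product of two sums in
Proposition~\ref{prop:layers}: each layer pays for replicas of all layers below it and for information coming
from all layers above it. If each layer has a comparable share of the edges, no choice of the $R_\ell$ makes
this product linear, so a new idea would be required.

For right vertices of degree at least three, Theorem~\ref{thm:local} needs a multiplicity that grows with the
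degree of the shadow, because each left vertex pays for a complete hypergraph on $6\Delta$ points. We do not
know whether a bounded number of twins suffices, even for bigraphs in which all right vertices have degree
three. It would be particularly interesting to decide whether doubling every vertex of an arbitrary bigraph
always produces a Sidorenko bigraph.

\end{document}
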